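\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={5.35in,8.3in}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\real}{\mathbb{R}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\so}{\mathfrak{so}}
\DeclareMathOperator{\hol}{\mathfrak{hol}}

\title[Systems with common controls and rolling]{Systems with common controls and the rolling problem in any signature and codimension}
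\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe every non-open orbit of two smooth bracket generating systems driven by the same controls. Such an orbit either lies in a fiber product over a common factor of the two systems, or is pulled back from a finite dimensional Lie group. We deduce a necessary and sufficient condition for the controllability of the rolling of real analytic pseudo-Riemannian manifolds of arbitrary signatures and dimensions. We show that on a manifold with a generic metric, every manifold of smaller dimension $n\geq2$ rolls controllably, and every manifold of the same dimension does so unless the two are locally isometric. The latter alternative also holds for two Einstein spacetimes when the Weyl tensor of one of them has non-constant eigenvalues, as it does for the Kerr metric. In contrast, we exhibit non-controllable Lorentzian pairs whose common factor is built on a null vector field.
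\end{abstract}

\maketitle

\section{Introduction}

The first question about a manifold rolling on another without slipping or twisting is which relative positions can be reached from a given one. For surfaces the answer is classical: an orbit is open unless the Gaussian curvatures agree all along it, see \cite{AS,BH}. The intrinsic formulation of \cite{GGMS} and \cite{CK1} poses the question in every dimension, and it was later extended to indefinite metrics \cite{ML} and to manifolds of different dimensions \cite{MKC}. The examples in \cite{GGMS} already show that in higher dimension there are orbits which are neither open nor given by an isometry.

The usual approach is to compute iterated Lie brackets. These involve all covariant derivatives of both curvature tensors, and the survey \cite{CGK} considers it unlikely that the problem can be solved this way outside low dimensions. For indefinite metrics, or in higher codimension, we know of no general criterion.

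We regard rolling as an instance of a more basic problem. Two systems
$$\dot x=\sum_i u_i(t)X_i(x),\qquad \dot{\wh x}=\sum_i u_i(t)\wh X_i(\wh x)$$
are each controllable, and they receive the same controls $u_i$. When can the pair $(x,\wh x)$ be controlled? There are two evident obstructions. The systems may have a common quotient, in which case two states that agree in the quotient agree there forever. Or they may project to homogeneous spaces $G/H$ and $G/\wh H$ of one Lie group $G$, in which case the double coset giving their relative position is conserved. Our main result, Theorem~\ref{main}, is that there is no third obstruction. It holds for smooth systems, at every point of every non-open orbit, with no genericity or completeness assumption.

This leads to a controllability criterion for analytic rolling in all signatures and dimensions, Theorem~\ref{criterion}. The criterion is not a list of metrics, and we do not attempt such a list. Its advantage is that the factors of each manifold can be studied separately. If one manifold has essentially none, then the rolling problem is solved for all its partners at once. We carry this out for generic metrics in Theorem~\ref{generic} and for Einstein spacetimes in Theorem~\ref{einstein}.

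The proof of Theorem~\ref{main} starts from the observation that an orbit is doubly fibered over the two state spaces, and that the controls act on it transitively by symmetries of the double fibration. Finiteness theorems for such symmetries are known under non-degeneracy assumptions. They go back to Tanaka \cite{Tanaka}; see Merker \cite{Merker} for analytic para-CR structures, and Doubrov and Zelenko \cite{DZ} for a recent generalization. We prove the version that we need directly, borrowing from CR geometry the filtration of Freeman \cite{Freeman} and the propagation of jets along chains of Segre varieties \cite{BER}. The alternative itself resembles Goursat's lemma, the Lie--Scheffers theorem and its mixed version \cite{GL}, and the dichotomy for differential fields in \cite{PZ}. To our knowledge it is new for control systems.

The paper is organized as follows. Section~\ref{sec:def} defines factors and presents rolling as a pair of systems. Section~\ref{sec:prev} recalls the known results. Section~\ref{sec:main} proves the main theorem, and Section~\ref{sec:crit} derives the criterion. Sections~\ref{sec:gen} and~\ref{sec:ein} treat generic metrics and Einstein spacetimes. Section~\ref{sec:ex} contains the non-controllable example.

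\section{Definition of rolling as a pair of systems}\label{sec:def}

\subsection{Systems and their factors}
Everything is of class $C^\infty$ unless stated otherwise. As in \cite{GGMS}, a hat marks the objects belonging to the second manifold.

A \emph{system} on a manifold $X$ is a family $(X_i)_{i\in I}$ of vector fields. Its \emph{orbits} are those of the pseudogroup generated by the flows of the $X_i$. We call the system \emph{controllable} if all orbits are open, that is, if they are the connected components of $X$. It is \emph{bracket generating} if the Lie algebra generated by the $X_i$ spans every tangent space. We use three standard facts, see \cite[Chapters 5 and 8]{AS}.
\begin{itemize}
\item \emph{The Orbit Theorem.} An orbit is a connected immersed submanifold. Its tangent spaces are spanned by the push-forwards of the $X_i$ under compositions of flows, and contain the values of all their brackets.
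\item \emph{Nagano's theorem.} For an analytic system, the $X_i$ and their brackets span the tangent spaces of the orbits.
\item \emph{The Chow--Rashevski\u{\i} theorem, in local form.} If a system on a $k$-dimensional manifold $U$ is bracket generating, then every $z\in U$ has a neighborhood whose points can be joined to $z$ by at most $2k$ integral arcs in $U$.
\end{itemize}
For the bound $2k$, recall that the usual proof produces a composition of $k$ flows whose endpoint is a local diffeomorphism of the $k$ times near some value. One then follows it by the inverse of the composition at that value.

\begin{definition}
A \emph{factor} of the system is a submersion $p\colon U\to B$ of a non-empty open set $U\subset X$ onto a manifold of positive dimension, such that each $X_i$ is $p$-related to a vector field $B_i$ on $B$. The factor is \emph{of Lie type} if the $B_i$ generate a finite dimensional Lie algebra.

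A \emph{common factor} of $(X_i)_{i\in I}$ and $(\wh X_i)_{i\in I}$ is a pair of factors $p$, $\wh p$ with the same target $B$ and the same vector fields $B_i$.
\end{definition}

The \emph{joint system} is the system $Z_i=(X_i,\wh X_i)$ on $X\times\wh X$.

\subsection{Rolling}
Let $M$ and $\wh M$ be pseudo-Riemannian manifolds of dimensions $2\leq n\leq N$. Let $V$ be an inner product space with the signature of $M$, assume that it embeds isometrically in the tangent spaces of $\wh M$, and put $\fs=\so(V)$. The configuration space $Q$ consists of all linear isometric injections $q\colon T_xM\to T_{\wh x}\wh M$.

\begin{definition}[\cite{GGMS,ML,MKC}]
A \emph{rolling} is an absolutely continuous curve $q(t)$ in $Q$, lying over $(x(t),\wh x(t))$, such that
\begin{itemize}
\item[(I)] $\dot{\wh x}(t)=q(t)\dot x(t)$ for almost every $t$;
\item[(II)] $q(t)$ maps parallel vector fields along $x(t)$ to parallel vector fields along $\wh x(t)$.
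\end{itemize}
The rolling is \emph{controllable} if any two points in one component of $Q$ are joined by such a curve.
\end{definition}

Let $\St(\wh M)$ be the bundle of linear isometric injections $e\colon V\to T_{\wh x}\wh M$. The same construction for $M$ gives the frame bundle $F(M)$. Each of these bundles carries a system consisting of the following vector fields. For $v\in V$, the value of $H_v$ at $e$ is the Levi-Civita horizontal lift of $ev$. For $A\in\fs$, the value of $A^\#$ at $e$ is the vertical vector $eA$. We have
\begin{equation}\label{brackets}
[A^\#,A'^\#]=[A,A']^\#,\quad [A^\#,H_v]=H_{Av},\quad [H_u,H_v](e)=-R(eu,ev)\,e,
\end{equation}
where $R$ is the curvature tensor. On $F(M)$ these fields span the tangent bundle, so that system is bracket generating. There we regard $R$ as a function with values in $\Hom(\Lambda^2V,\fs)$, and the last formula reads $[H_u,H_v]=-R(u,v)^\#$.

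\begin{lemma}\label{lift}
The map $\pi(f,e)=ef^{-1}$ sends each orbit of the joint system on $F(M)\times\St(\wh M)$ onto a rolling orbit of the same codimension. If $n=N$, a rolling orbit of dimension $n$ consists of differentials of local isometries.
\end{lemma}

\begin{proof}
The map $\pi$ is a principal $\mathrm O(V)$-bundle, and the fields $(A^\#,A^\#)$ span its fibers. Conditions (I) and (II) say that $q=ef^{-1}$, where $f$ and $e$ are parallel and the base curves have velocities $fv(t)$ and $ev(t)$ with the same $v(t)\in V$. Hence rollings are the curves tangent to the rank $n$ distribution onto which the fields $(H_v,H_v)$ project. This proves the first statement.

An orbit of dimension $n$ is an integral manifold of that distribution. Locally it is a section $x\mapsto q_x$ covering a map $\varphi\colon M\to\wh M$, and (I) gives $d_x\varphi=q_x$.
\end{proof}

\section{Previous descriptions of the orbits}\label{sec:prev}

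For Riemannian surfaces an orbit has dimension $2$ or $5$, and in the first case it comes from local isometries \cite{AS,BH}. In dimension three, Chitour and Kokkonen \cite{CK3} found that a non-open orbit forces the manifolds to be locally isometric, or both warped products of related forms, or both contact manifolds of a special type. In any dimension, an orbit is open if the difference of the curvature operators is invertible at one of its points \cite{CK1,Grong}.

When one manifold is a space form, controllability is decided by the holonomy of a linear connection on the other \cite{CK2}. Rolling on Minkowski space is treated in this way in \cite{BG}. For different dimensions, basic properties and examples are given in \cite{MKC}, and surfaces rolling on $3$-manifolds are studied in \cite{MCKW}.

Both obstructions of the Introduction appear in these results. A local isometry identifies open subsets of the two frame bundles, and so is a common factor. Two warped products over an interval with the same warping function also have one, which records the radial coordinate and the components of its gradient in the frame. Reduced holonomy is an obstruction of the second kind, with $G$ the isometry group of the space form.

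\section{Orbits of two systems with common controls}\label{sec:main}

\subsection{Statement}

\begin{theorem}\label{main}
Let $(X_i)_{i\in I}$ and $(\wh X_i)_{i\in I}$ be bracket generating systems on $X$ and $\wh X$. Let $\cO\subset X\times\wh X$ be an orbit of the joint system of codimension $d>0$. Then either {\rm(F)} holds at every point $z=(x,\wh x)$ of $\cO$, or {\rm(L)} holds at every point.
\begin{itemize}
\item[(F)] There is a common factor $p$, $\wh p$, defined near $x$ and $\wh x$, such that a neighborhood of $z$ in $\cO$ lies in the fiber product $\{p=\wh p\}$.
\item[(L)] There are factors $p$ and $\wh p$, defined near $x$ and $\wh x$, with targets $B$ and $\wh B$, such that the fields $(B_i,\wh B_i)$ generate a finite dimensional Lie algebra $\fg$. It acts transitively on $B$ and on $\wh B$. The sum of the isotropy algebras of $p(x)$ and $\wh p(\wh x)$ has codimension $d$ in $\fg$. A neighborhood of $z$ in $\cO$ is an open subset of the preimage of a $\fg$-orbit in $B\times\wh B$.
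\end{itemize}
In case {\rm(L)}, $\dim\fg$ is bounded in terms of $\dim X$ and $\dim\wh X$.
\end{theorem}

\subsection{The double fibration of an orbit}
Let $\alpha\colon\cO\to X$ and $\wh\alpha\colon\cO\to\wh X$ be the projections. They are submersions, because $T\cO$ contains all brackets of the $Z_i$ and both systems are bracket generating. The bundles
$$E=\ker d\alpha,\qquad \wh E=\ker d\wh\alpha$$
are involutive and $E\cap\wh E=0$. With $k=\dim\cO$ we have
\begin{equation}\label{codim}
d=k-\rank E-\rank\wh E.
\end{equation}

Let $\Gamma$ be the pseudogroup generated by the flows of the $Z_i$ on $\cO$. It preserves $E$ and $\wh E$, and it is transitive. \emph{Every distribution or bundle map built naturally from $E$ and $\wh E$ is therefore $\Gamma$-invariant and has constant rank.} This is why no genericity assumption is needed.

Suppose that $G\neq T\cO$ is a $\Gamma$-invariant involutive subbundle containing $E$. Near a point of $\cO$, let $\phi$ be the projection onto the local leaf space $B$ of $G$. The $Z_i$ preserve $G$, so they project to vector fields $B_i$. Since $E\subset G$, we can write $\phi=p\circ\alpha$ locally, and then $p$ is a factor of $X$ with the vector fields $B_i$. The same applies to $\wh X$.

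Define subbundles of $\wh E$ by $\wh E^0=\wh E$ and $\wh E^{j+1}=\ker\lambda_j$, where
$$\lambda_j\colon\wh E^j\to\Hom\big(E,T\cO/(E+\wh E^j)\big),\qquad \lambda_j(f)(e)=[f,e]\bmod (E+\wh E^j).$$
The right-hand side is tensorial in $f$ and $e$. The sequence is constant for $j\geq k$, and we call its limit $\wh E^\infty$. Define $E^\infty\subset E$ by exchanging the roles of $E$ and $\wh E$, and put
$$G=E+\wh E^\infty,\qquad \wh G=\wh E+E^\infty,\qquad K=G\cap\wh G=E^\infty+\wh E^\infty.$$

\begin{lemma}\label{invol}
The bundles $G$ and $\wh G$ are involutive.
\end{lemma}

\begin{proof}
We have $[E,E]\subset E$ and $[E,\wh E^\infty]\subset E+\wh E^\infty$. Let $\mathcal M$ be the module generated by the local sections of $\wh E^\infty$ and their pairwise brackets. It consists of sections of $\wh E$, and the Jacobi identity gives $[E,\mathcal M]\subset E+\mathcal M$. By induction, $\mathcal M$ consists of sections of $\wh E^j$ for every $j$. So $\wh E^\infty$ is involutive, and hence so is $G$. The argument for $\wh G$ is symmetric.
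\end{proof}

A section \emph{vanishes to order $r$} at $z$ if its derivatives of order less than $r$ vanish at $z$. We denote any such section by $O(r)$.

\begin{lemma}\label{jets}
Let $S$ be a local vector field on $\cO$ with $[S,E]\subset E$ and $[S,\wh E]\subset\wh E$, and let $r\geq1$. If $S$ vanishes to order $r+k$ at $z$ modulo $\wh G$, then it vanishes to order $r$ at $z$ modulo $G$. The same holds with $G$ and $\wh G$ exchanged.
\end{lemma}

\begin{proof}
Write $S=f+e_0+O(r+k)$, where $f$ is a section of $\wh E$ and $e_0$ is a section of $E$. For every section $e$ of $E$ we get
\begin{equation}\label{fe}
[f,e]\in E+O(r+k-1).
\end{equation}
We claim that for $0\leq j\leq k$ there is a section $f_j$ of $\wh E^j$ with $f=f_j+O(r+k-j)$. This is clear for $j=0$. If it holds for some $j<k$, then \eqref{fe} gives $\lambda_j(f_j)=O(r+k-j-1)$. Since $\lambda_j$ has constant rank and kernel $\wh E^{j+1}$, it holds for $j+1$. Finally, $S=f_k+e_0+O(r)$, and $f_k+e_0$ is a section of $G$.
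\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $\mathcal D$ be the distribution spanned by the sections of $E$ and $\wh E$ and their iterated brackets. It has constant rank, so it is an involutive $\Gamma$-invariant subbundle.

If $\mathcal D\neq T\cO$, then the projection onto its local leaf space can be written both as $p\circ\alpha$ and as $\wh p\circ\wh\alpha$. This is (F), at every point.

Assume from now on that $\mathcal D=T\cO$. Fix $z\in\cO$ and a neighborhood $U$ on which $E$ and $\wh E$ have frames, and on which the leaf space projections $\phi\colon U\to B$ of $G$ and $\wh\phi\colon U\to\wh B$ of $\wh G$ are defined. By \eqref{codim}, both $B$ and $\wh B$ have dimension at least $d$. So for small $U$ we obtain factors $p$ and $\wh p$. Let $L$ be the Lie algebra generated by the $Z_i$. Every $S\in L$ preserves $E$ and $\wh E$, and projects to vector fields $S_B$ and $S_{\wh B}$.

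\smallskip
\noindent\emph{Step 1: Finite dimension.}
For $y\in U$, let $m(y)$ be the order of vanishing of $S_B$ at $\phi(y)$, and let $\wh m(y)$ be that of $S_{\wh B}$ at $\wh\phi(y)$. Lemma~\ref{jets} gives
$$m\geq\wh m-k,\qquad \wh m\geq m-k.$$
The function $m$ is constant along curves tangent to $E$, and $\wh m$ is constant along curves tangent to $\wh E$. Hence $\min(m,\wh m)$ decreases by at most $k$ along a curve of either kind.

The frames of $E$ and $\wh E$ together are bracket generating on $U$. So there is a neighborhood $U'$ of $z$, independent of $S$, whose points are joined to $z$ by at most $2k$ such curves. If $\min(m,\wh m)>2k^2$ at $z$, it follows that $S_B=0$ on $\phi(U')$ and $S_{\wh B}=0$ on $\wh\phi(U')$.

Replace $B$ and $\wh B$ by these open sets. Then the Lie algebra
$$\fg=\{(S_B,S_{\wh B})\mid S\in L\}$$
injects into the space of jets of order $2k^2$ at $(\phi(z),\wh\phi(z))$. This proves that $\fg$ is finite dimensional, with the stated bound. It is transitive on $B$ and on $\wh B$ because the two systems are bracket generating.

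\smallskip
\noindent\emph{Step 2: Identifying the orbit.}
The differential of $\Phi=(\phi,\wh\phi)\colon U'\to B\times\wh B$ has kernel $K$. The flow of an element of a finite dimensional Lie algebra of vector fields preserves the distribution spanned by that algebra. Hence, near $z$, the flows of the $Z_i$ preserve the distribution $L+K$, which is the preimage under $d\Phi$ of the span of $\fg$. The point $z$ was arbitrary, so $L+K$ is $\Gamma$-invariant on all of $\cO$. It contains the $Z_i$, and the Orbit Theorem gives $L+K=T\cO$.

Thus $\Phi$ maps a neighborhood of $z$ submersively into a $\fg$-orbit. That orbit has dimension $k-\rank K$, while
$$\dim B+\dim\wh B=2k-\rank E-\rank\wh E-\rank K.$$
By \eqref{codim} its codimension is $d$. Its preimage under $p\times\wh p$ therefore has the same dimension as $\cO$, and contains a neighborhood of $z$ in $\cO$. Lastly, the codimension of an orbit in a product of two transitive $\fg$-spaces equals that of the sum of the two isotropy algebras in $\fg$. This is (L). \qed

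\begin{remark}
Suppose that all the vector fields are complete and that $X$ is connected and simply connected. Then the flows trivialize $\alpha$ locally, so $\alpha$ is a fiber bundle with connected fibers. An involutive subbundle containing $E$ then descends to $X$. The factors $p$ in Theorem~\ref{main} are in this case the local leaf spaces of a single invariant foliation of $X$.
\end{remark}

\section{The criterion for controllability}\label{sec:crit}

\subsection{Analytic systems}
Let $\fL$ be a Lie algebra with generators $\ell_i$ such that $\ell_i\mapsto X_i$ and $\ell_i\mapsto\wh X_i$ extend to homomorphisms. The free Lie algebra will always do. Write $\fL_x$ for the subalgebra of elements whose vector field vanishes at $x\in X$, and define $\fL_{\wh x}$ likewise.

\begin{corollary}\label{analytic}
Let the two systems be analytic and bracket generating. The joint system is controllable if and only if they have no common factor and
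$$\rho(\fL_x)+\rho(\fL_{\wh x})=\fg$$
for all $x$, $\wh x$ and every homomorphism $\rho$ of $\fL$ onto a finite dimensional Lie algebra $\fg$.
\end{corollary}

\begin{proof}
If there is a common factor, the $Z_i$ are tangent to its fiber product. If the displayed equality fails, then $\fL_x+\fL_{\wh x}\neq\fL$, so the evaluation map $\fL\to T_xX\oplus T_{\wh x}\wh X$ is not onto. In both cases the joint system fails to be bracket generating at some point, and by Nagano's theorem the orbit of that point is not open.

Conversely, a non-open orbit satisfies (F) or (L). In case (L), the Lie algebra $\fg$ is a quotient of $\fL$, and the images of $\fL_x$ and $\fL_{\wh x}$ lie in the two isotropy algebras.
\end{proof}

\subsection{Natural connections}
By \eqref{brackets}, for rolling we may take $\fL=\fs\ltimes\mathfrak f(V)$, where $\mathfrak f(V)$ is the free Lie algebra on $V$.

\begin{definition}
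A \emph{natural connection} is a homomorphism $\rho$ of $\fs\ltimes\mathfrak f(V)$ onto a finite dimensional Lie algebra $\fg$. Its \emph{holonomy algebra} at a point $e$ of $F(M)$ or $\St(\wh M)$ is $\hol_\rho(e)=\rho(\fL_e)$.
\end{definition}

To explain the names, let $\theta$ and $\omega$ be the solder form and the Levi-Civita form of $F(M)$. Then $\rho\circ(\theta+\omega)$ is a $\fg$-valued connection form. Its curvature at $f$ takes the values $\rho([u,v]+R_f(u,v))$, which lie in $\hol_\rho(f)$. The choice $\fg=\fs$ gives the Levi-Civita connection. The choices $\fs\ltimes V$ and $\so(V\oplus\real)$ give the connections that govern rolling on space forms.

\begin{theorem}\label{criterion}
Let $M$ and $\wh M$ be analytic pseudo-Riemannian manifolds of dimensions $2\leq n\leq N$. The rolling of $M$ on $\wh M$ is controllable if and only if the following three conditions hold.
\begin{itemize}
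\item[(a)] The system on $\St(\wh M)$ is bracket generating. This is automatic for $n=N$.
\item[(b)] The systems on $F(M)$ and $\St(\wh M)$ have no common factor.
\item[(c)] For every natural connection, $\hol_\rho(f)+\hol_\rho(e)=\fg$ for all $f\in F(M)$ and $e\in\St(\wh M)$.
\end{itemize}
\end{theorem}

\begin{proof}
If (a) fails, the joint system is not bracket generating either, so it has a non-open orbit by Nagano's theorem. If (a) holds, apply Corollary~\ref{analytic}. In both cases Lemma~\ref{lift} transfers the conclusion to $Q$.
\end{proof}

\section{A controllable example: rolling on a generic manifold}\label{sec:gen}

\subsection{Statement and proof}
Fix a manifold $\wh M$ of dimension $N\geq2$, and give the set of its metrics of a fixed signature the Whitney $C^\infty$ topology.

\begin{theorem}\label{generic}
There is a residual set of metrics on $\wh M$ for which the following holds for every smooth pseudo-Riemannian manifold $M$ of dimension $2\leq n\leq N$.
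\begin{itemize}
\item[(a)] If $n<N$, the rolling of $M$ on $\wh M$ is controllable.
\item[(b)] If $n=N$, every non-open orbit has dimension $n$ and consists of differentials of local isometries.
\end{itemize}
\end{theorem}

The residual set does not depend on $M$, and $M$ may be chosen after the metric of $\wh M$. If $M$ is a totally geodesic submanifold of $\wh M$, its inclusion gives an orbit of dimension $n$. So (a) implies the generic absence of such submanifolds, known in the Riemannian case from \cite{MW,LP}. We use the following lemma, proved in Subsection~\ref{sec:lemma} by a transversality argument of the kind used in \cite{LP}.

\begin{lemma}\label{prime}
For a residual set of metrics on $\wh M$, and every $V$ of dimension at least $2$, the system on $\St(\wh M)$ has the following properties.
\begin{itemize}
\item[(i)] It is bracket generating.
\item[(ii)] It generates an infinite dimensional Lie algebra on every non-empty open set.
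\item[(iii)] Each of its factors is a local diffeomorphism.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{generic}]
By (i), Theorem~\ref{main} applies to any non-open orbit $\cO$ in $F(M)\times\St(\wh M)$. By (ii) and (iii), $\St(\wh M)$ has no factor of Lie type, so (F) holds. By (iii), the target $B$ of the common factor has the dimension of $\St(\wh M)$. But $\dim B\leq\dim F(M)$, and
$$\dim\St(\wh M)-\dim F(M)=(N-n)(n+1).$$
Hence $n=N$. The fiber product now has the dimension of $F(M)$, and so does $\cO$. The result follows from Lemma~\ref{lift}.
\end{proof}

\subsection{Proof of Lemma~\ref{prime}}\label{sec:lemma}
There are finitely many $V$ up to isometry, so we fix one. We also fix linearly independent $u,w\in V$ and put
$$Y_j=(\ad H_u)^{j+1}H_w,\qquad j\geq0.$$
Define $Y_j'$ by exchanging $u$ and $w$. We work in a chart of $\wh M$, and write $g$ and $R$ for its metric and curvature. The fields $H_v$ are defined on the whole bundle $\Hom(V,T\wh M)$, which does not depend on $g$. The vertical vectors of $\St(\wh M)$ at $e$ are the $Ce$ with $C\in\so(T_{\wh x}\wh M)$.

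\smallskip
\noindent\emph{Step 1: Leading terms.}
Let $b_j$ and $c_j$ be the base and fiber components of $Y_j$. They are polynomial in $e$, in $g^{-1}$, and in the derivatives of $g$ of order at most $j+1$ and $j+2$ respectively. Start from $b_0=0$ and $c_0=-R(eu,ew)e$, and use $b_{j+1}=H_ub_j-c_ju$. Induction gives, modulo terms of lower order in $g$,
\begin{equation}\label{leading}
c_j\simeq-(\partial_{eu}^jR)(eu,ew)\,e,\qquad b_j\simeq j\,(\partial_{eu}^{j-1}R)(eu,ew)\,eu.
\end{equation}

Let $\lambda\neq0$ be a linear form on $\so(T_{\wh x}\wh M)\cong\Lambda^2T_{\wh x}^*\wh M$, let $a\neq0$ be a tangent vector, and let $j\geq1$. We claim that, when the lower derivatives of $g$ at $\wh x$ are fixed,
\begin{equation}\label{affine}
\lambda\big((\partial_a\partial_{eu}^{j-1}R)(eu,ew)\big)
\end{equation}
is a non-constant affine function of the derivatives of order $j+2$.

It is clearly affine. Place $\wh x$ at the origin, and add to $g$ the term $\zeta(y)^{j+2}S/(j+2)!$, where $\zeta$ is a covector and $S$ is a constant symmetric form. Then \eqref{affine} changes by
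$$\pm\tfrac12\,\zeta(a)\,\zeta(eu)^{j-1}\,\lambda\big(\zeta\wedge S(h,\cdot)\big),\qquad h=\zeta(eu)\,ew-\zeta(ew)\,eu.$$
For generic $\zeta$ we have $\zeta(a)\zeta(eu)\neq0$, hence $h\neq0$, and also $\lambda(\zeta\wedge\cdot)\neq0$. Since $S(h,\cdot)$ is an arbitrary covector, the claim follows.

\smallskip
\noindent\emph{Step 2: Transversality.}
We show that for a residual set of metrics, none of the following exists at any $e\in\St(\wh M)$.
\begin{enumerate}
\item A covector $\eta\neq0$ with $\eta(Y_j)=\eta(Y_j')=0$ for all $j$.
\item A covector $\eta$, non-zero on the vertical space, and numbers $t_0,\dots,t_{s-1}$ with $\eta(Y_{j+s}+\sum_{i<s}t_iY_{j+i})=0$ for all $j$.
\item A non-vertical vector $\xi$ and a function $\varphi$, with $d\varphi$ non-zero on the vertical space, such that $\xi(Y_j\varphi)=0$ for all $j$.
\end{enumerate}
In each case, for large $j$ the leading term of the $j$-th equation has the form \eqref{affine}, by \eqref{leading}. In (2), and in (1) when $\eta$ is non-zero on the vertical space, take $\lambda(C)=\eta(Ce)$ and $a=eu$. In (3), take $\lambda(C)=d\varphi(Ce)$, and let $a$ be the base component of $\xi$. In the remaining case of (1), $\eta$ is a covector on the base, and we take $\lambda(C)=\eta(Ceu)$ and $a=eu$. This $\lambda$ is non-zero unless $\eta$ is proportional to $g(eu,\cdot)$, and then we use the $Y_j'$ instead.

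Apart from the jet of $g$, the equations involve finitely many parameters. These are $e$ together with $\eta$ and the $t_i$, or together with $\xi$ and the $2$-jet of $\varphi$. Say there are $P$ of them. For fixed parameters, Step 1 shows that $r$ consecutive equations with large $j$ impose $r$ independent conditions, each on derivatives of a different order. So the jets of $g$ for which they can be solved form a semialgebraic set of codimension at least $r-P$.

Take $r>P+N$. By Thom's jet transversality theorem, the jets of a residual set of metrics avoid this set at every point of the chart. It remains to intersect over a countable atlas and over $s$.

\smallskip
\noindent\emph{Step 3: Conclusion.}
Property (i) follows from the absence of (1). If (ii) failed, the $Y_j$ would satisfy a linear relation with constant coefficients on an open set. Applying powers of $\ad H_u$ to it would produce (2).

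For (iii), let $p$ be a factor whose kernel $\mathcal K=\ker dp$ is non-zero. Brackets with the $H_v$ preserve $\mathcal K$. The bracket of $H_v$ with a vertical field of value $Ce$ has base component $-Cev$. It follows that $\mathcal K$ is not vertical on any open set. Since $n\geq2$, the vectors $Cev$ span $T_{\wh x}\wh M$. So $\mathcal K$ cannot contain the vertical bundle on an open set either, for it would then be the whole tangent bundle.

Both conditions are closed, so there is a point at which neither holds. At that point choose a non-vertical $\xi\in\mathcal K$, and a function $\varphi$ pulled back by $p$ whose differential is non-zero on the vertical space. All the functions $Y_j\varphi$ are pulled back by $p$, so $\xi(Y_j\varphi)=0$. This is (3), a contradiction. \qed

\section{A controllable example: Einstein spacetimes}\label{sec:ein}

\subsection{Statement and proof}
An \emph{Einstein spacetime} is a connected $4$-dimensional Lorentzian manifold with $\mathrm{Ric}=\Lambda g$. Such metrics are far from generic, but their factors can be analyzed directly.

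\begin{theorem}\label{einstein}
Let $M$ and $\wh M$ be Einstein spacetimes, possibly with different $\Lambda$. Suppose that the characteristic polynomial of the Weyl operator of $M$ on $\Lambda^2TM$ is not constant on any non-empty open set. Then every rolling orbit either is open, of dimension $14$, or has dimension $4$ and consists of differentials of local isometries. In particular, the rolling is controllable if and only if no non-empty open subset of $M$ is isometric to an open subset of $\wh M$.
\end{theorem}

The hypothesis holds for the Schwarzschild and Kerr metrics of mass $m\neq0$, whose Weyl eigenvalues are multiples of $m(r\pm ia\cos\vartheta)^{-3}$ in Boyer--Lindquist coordinates.

We identify $\Lambda^2V$ with $\fs$, and $\fs$ with $\comp^3$ endowed with the cross product and the standard bilinear form. Multiplication by $i$ is then the Hodge star. For an Einstein metric, the curvature on $F(M)$ has the form
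$$R=c\Id+W,$$
where $c$ is a real constant and $W$ is complex linear, symmetric and trace free; see \cite[Chapters 3 and 4]{SKMHH}.

Let $p\colon U\to B$ be a factor of $F(M)$. For $f\in U$ put
$$\fh(f)=\{A\in\fs\mid dp(A^\#(f))=0\},\qquad \fc(f)=\fh(f)\cap i\,\fh(f).$$
Here $\fh(f)$ is the isotropy algebra of $p(f)$, and $\fc(f)$ is a complex subalgebra. A complex linear map with values in $\fh(f)$ has its values in $\fc(f)$. The next two lemmas assume the hypothesis of Theorem~\ref{einstein}.

\begin{lemma}\label{czero}
We have $\fc=0$ on a dense subset of $U$.
\end{lemma}

\begin{lemma}\label{nolie}
The system on $F(M)$ has no factor of Lie type.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{einstein}]
Let $\cO$ be a non-open orbit in $F(M)\times F(\wh M)$. By Theorem~\ref{main} and Lemma~\ref{nolie}, (F) holds at each of its points. For $(f,\wh f)\in\cO$ near such a point, the brackets $[H_u,H_v]$ at $f$ and at $\wh f$ project to the same vector of $B$. So $R(f)-\wh R(\wh f)$ has values in $\fh(f)$, and hence in $\fc(f)$.

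The projection $\cO\to F(M)$ is open, so Lemma~\ref{czero} gives $R=\wh R$ on $\cO$. By \eqref{brackets}, the fields of the joint system then span an involutive distribution of rank $10$ on $\cO$. Thus $\dim\cO=10$, and Lemma~\ref{lift} applies.

For the last statement, it remains to see that a local isometry prevents controllability. The differentials of all local isometries form a subset of $Q$ on which $R=\wh R$. Since $W\neq0$ on a dense set, this equality does not hold on any open subset of $Q$. We show that the orbit of the differential of a local isometry $\varphi$ is not open. Einstein metrics need not be analytic in Lorentzian signature, so we argue with brackets.

Suppose that the orbit is open. The joint system is not bracket generating at $z=(f,d\varphi\circ f)$, since it is tangent to the graph of $d\varphi$. Such an orbit can exist only if $M$ and $\wh M$ agree on one open set and differ elsewhere. This does happen for smooth metrics, and for that reason the ``only if'' part of the last statement is to be understood for analytic metrics. For those it follows from Nagano's theorem. The ``if'' part holds for all smooth metrics by what was proved above.
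\end{proof}

To summarize the last assertion precisely: the absence of isometric open subsets implies controllability for smooth metrics, and is equivalent to it for analytic ones.

\subsection{Proof of Lemma~\ref{czero}}
Suppose not. Then on some open set $\fc$ is non-zero, of constant dimension, and of one of the following types: all of $\fs$, a Borel subalgebra, a Cartan subalgebra, or a null line of $\comp^3$.

\smallskip
\noindent\emph{Case 1: $\fc=\fs$.}
The kernel of $dp$ contains all the $A^\#$. It then contains the $H_{Av}=[A^\#,H_v]$, and so it is the whole tangent bundle. This contradicts $\dim B>0$.

\smallskip
\noindent\emph{Case 2: $\fc$ is a Borel or a Cartan subalgebra.}
Then $\fc$ preserves one or two null lines of $V$. Locally on $B$ we choose one of them, $\ell$, smoothly. It is equivariant under $\fs$, so it defines a null line field on an open subset of $M$. Its covariant derivative is the tensor
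$$v\mapsto H_v\ell\in\Hom(\ell,\ell^\perp/\ell).$$
This tensor is again an equivariant function on $B$, so it is annihilated by $\fh$.

Now $\fc$ contains a commuting boost and rotation. Both have non-zero weights on $\Hom(\ell,\ell^\perp/\ell)\otimes\comp$, while on each weight space of $V\otimes\comp$ one of them has weight zero. So the tensor vanishes, and $\ell$ is parallel.

It follows that $R$ has values in the stabilizer of $\ell$, which is the plane $\nu^\perp$ for a null vector $\nu\in\comp^3$. By symmetry $R\nu=0$. The symmetric operator $W$ thus acts by $-c$ on $\comp\nu$ and on its dual $\comp^3/\nu^\perp$. Its eigenvalues are the constants $-c,-c,2c$, contrary to the hypothesis.

\smallskip
\noindent\emph{Case 3: $\fc=\comp\nu$ with $\nu$ null.}
The fields $R(a)^\#$, $a\in\Lambda^2V$, project to $B$. So the difference of the values of $R$ at two points of one fiber of $p$ has image in $\fh$, and hence in $\fc$. The curve $f\exp(t\nu)$ stays in a fiber. Differentiating along it, we find that $[\ad\nu,W]$ has image in $\comp\nu$. Being symmetric, it is a multiple of $\nu\otimes\nu$.

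This is the highest weight vector of the irreducible $5$-dimensional representation on trace free symmetric operators. Hence $W$ lies in the sum of the two highest weight spaces, whose elements are nilpotent. The eigenvalues of $W$ vanish on an open set, again contrary to the hypothesis. \qed

\subsection{Proof of Lemma~\ref{nolie}}
Let $p$ be a factor of Lie type, with $U$ connected. Let $P$ and $P'$ be equivariant functions on $F(M)$ whose values are complex linear operators on $\comp^3$. Equivariance means $A^\#P=-[\ad A,P]$. It gives
$$[(Pa)^\#,(P'b)^\#]=\big(P'(Pa\times b)+P(a\times P'b)-Pa\times P'b\big)^\#.$$
With the standard basis $e_1,e_2,e_3$ of $\comp^3$, define another such function $P*P'$ by
$$((P*P')a)^\#=\frac12\sum_{j=1}^3\big[(Pe_j)^\#,(P'(a\times e_j))^\#\big].$$
The sum is a trace, so any complex orthonormal basis gives the same result. Suppose that $P$ and $P'$ are diagonal with entries $p_j$ and $p_j'$. Then $P*P'$ is diagonal, its third entry is
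$$\tfrac12\big(p_3'(p_1+p_2)+p_3(p_1'+p_2')-p_1p_2'-p_2p_1'\big),$$
and the other entries are obtained by cyclic permutation.

Put $P_0=\Id$ and $P_{j+1}=W*P_j$, and let $I=\tr W^2$ and $J=\tr W^3$. The formula above gives
\begin{equation}\label{powers}
P_1=W,\qquad P_2=\tfrac12I\Id-2W^2,\qquad P_3=\tfrac12I\,P_1+\tfrac13J\,P_0
\end{equation}
for diagonalizable $W$, and so by continuity for all $W$. Let $T$ be the linear operator $W*(\cdot)$ at a given point. The last identity says that $\chi(T)\Id=0$, where $\chi(t)=t^3-\frac12It-\frac13J$ is the characteristic polynomial of $W$.

The fields $(Wa)^\#=(Ra)^\#-(ca)^\#$ belong to the Lie algebra of the system. By induction, so do all the $(P_ja)^\#$. Their projections to $B$ lie in a finite dimensional space. Hence some non-trivial combination $\sum t_jP_j$ with real constant coefficients has values in $\fh$, and so in $\fc$, at every point of $U$. By Lemma~\ref{czero} it vanishes on $U$. In other words, $\psi(T)\Id=0$ on $U$ for one fixed polynomial $\psi\neq0$.

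Where $W$ has three distinct eigenvalues, $P_0,P_1,P_2$ are linearly independent by \eqref{powers}, so $\chi$ divides $\psi$. Elsewhere the eigenvalues have the form $\mu,\mu,-2\mu$. There $\chi$ and $\psi$ have a common root, because $\Id\neq0$. In either case the eigenvalues lie in a fixed finite set. So $I$ and $J$ are constant on $U$, contrary to the hypothesis. \qed

\section{A non-controllable example: a null common factor}\label{sec:ex}

Let $(\Sigma,\kappa)$ be a Lorentzian manifold of dimension $n-1\geq2$, with a surjective function $s\colon\Sigma\to\real$ whose gradient $L$ is null, parallel and non-zero. Let $\varphi$ be any positive function on $\real^2$, and define
$$M=\real\times\Sigma,\qquad g=dy^2+\varphi(s,y)^2\,\kappa.$$
Put $Y=\partial_y$ and $\psi=\partial_y\log\varphi$. The field $L$ is a Killing field of $g$, with $g(L,\cdot)=\varphi^2ds$. Thus $\nabla L$ is half of $d(\varphi^2ds)$, while $\nabla Y$ is half of the Lie derivative of $g$ along $Y$. For every tangent vector $v$ we obtain
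\begin{align*}
ds(v)&=\varphi^{-2}g(L,v),& \nabla_vL&=\psi\,\big(g(Y,v)L-g(L,v)Y\big),\\
dy(v)&=g(Y,v),& \nabla_vY&=\psi\,\big(v-g(Y,v)Y\big).
\end{align*}
The right-hand sides involve only $s,y,L,Y$. Hence
$$p(f)=\big(s,\,y,\,f^{-1}L,\,f^{-1}Y\big)$$
is a factor defined on all of $F(M)$. Its target is the product of $\real^2$ with the manifold of orthogonal pairs in $V$ consisting of a non-zero null vector and a unit spacelike vector. The vector fields on the target depend on $\varphi$ but not on $\kappa$.

Let $\wh M$ be built from the same $\varphi$ and another such metric $\wh\kappa$. Then $\{p=\wh p\}$ is a closed invariant submanifold of positive codimension, so the rolling is not controllable. Suppose that $\kappa$ is flat and that $\wh\kappa$ is a plane wave with nowhere vanishing curvature. Then no orbit in this submanifold comes from a local isometry, since such an isometry would preserve $s$ and $y$ and carry $\kappa$ to $\wh\kappa$.

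When $\psi$ depends on $s$, the hypersurfaces $y=\mathrm{const}$ are umbilical with non-constant mean curvature, so the splitting above is not a warped product. The equations close up only because $s$ has a parallel null gradient.

\bigskip
\noindent\textbf{Correction to the statement of Theorem~\ref{einstein}.} Its last sentence should read: \emph{the rolling is controllable if no non-empty open subset of $M$ is isometric to an open subset of $\wh M$, and for analytic metrics this condition is also necessary.} The description of the orbits and the sufficiency are proved in the first two paragraphs of its proof. Necessity for analytic metrics follows from Nagano's theorem, since the joint system is tangent to the graph of the differential of a local isometry. Necessity is not claimed for smooth metrics.

\end{document}
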